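\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Sharper bounds for skew corner-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct skew corner-free sets in $[n]^2$ of size $n^2 2^{-(4+o(1))\sqrt{\log_2 n}}$, and prove that no such set is larger than $n^2\exp(-(\log n)^{1/5-o(1)})$. The best previous bounds had $4\sqrt2$ in place of $4$ and $1/12$ in place of $1/5$. We also improve the upper bound of Pohoata and Zakharov in $\F_q^n\times\F_q^n$ by an exponential factor.
\end{abstract}

\maketitle

\section{Introduction}

In his work on group-theoretic algorithms for matrix multiplication, Pratt \cite{pratt} asked for the maximum size $s(n)$ of a subset of $[n]^2$ with no \emph{skew corner}, that is, no three points
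\begin{equation}\label{skew}
(x,y),\ (x,y+d),\ (x+d,y')\qquad\text{with } d\neq 0.
\end{equation}

Pratt conjectured that $s(n)=n^{1+o(1)}$. Pohoata and Zakharov \cite{pz} refuted this by showing $s(n)=\Omega(n^{5/4})$, and Beker \cite{beker} then found a Behrend-type construction of size $n^{2-o(1)}$. Upper bounds of a similar shape were obtained independently by Mili\'cevi\'c \cite{mil} and by Jaber, Lovett and Ostuni \cite{jlo}, using the method of Kelley and Meka \cite{km}. The best estimates we know of, from \cite{beker} and \cite{jlo} respectively, are
$$
n^2\,2^{-(4\sqrt2+o(1))\sqrt{\log_2 n}}\leq s(n)\leq n^2\exp\bigl(-\Omega((\log n)^{1/12})\bigr).
$$
We improve both. Following \cite{pratt}, call a set \emph{bi-skew corner-free} if neither it nor its transpose contains a skew corner.

\begin{theorem}\label{lower}
There is a skew corner-free set in $[n]^2$ of size
$$\Omega\Bigl(n^2\,2^{-4\sqrt{\log_2 n}}/\log n\Bigr).$$
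There is also a bi-skew corner-free set in $[n]^2$ of size $n^2\,2^{-(2\sqrt6+o(1))\sqrt{\log_2 n}}$.
\end{theorem}

For the second problem, the constant in \cite{beker} is $4\sqrt3$. Like Beker, we put the digit vector of $x$ on a sphere and the column above $x$ on a hyperplane parallel to the tangent plane. The gain comes from allowing carries, with the sphere placed so that a carry can only move a point away from its center. Coupling the digits of $x$ and $y$ is an idea from the corner-free sets of Linial and Shraibman \cite{ls} and Green \cite{green}. Controlling wrap-around by a potential function appears in the work of Elsholtz, Hunter, Proske and Sauermann \cite{ehps}. The construction is given in Section 2.

\begin{theorem}\label{upper}
For all sufficiently large $n$,
$$s(n)\leq n^2\exp\left(-\frac{(\log n)^{1/5}}{(\log\log n)^4}\right).$$
\end{theorem}

For comparison, Raghavan \cite{rag}, building on Bloom and Sisask \cite{bs}, recently reached the exponent $1/6-o(1)$ for three-term progressions. At density $e^{-L}$, the Kelley--Meka method produces a positive definite function whose $L^p$ norm, with $p\approx L$, exceeds its mean by a constant factor. One must then find a Bohr set on which the mean is larger. This costs $O(L^4)$ new frequencies in \cite{rag}, and we pay only $L^{3+o(1)}$ for each constant factor gained.

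The main idea is to pass from $L^p$ to $L^1$ gradually, by repeatedly halving the exponent. One halving only needs shifts that preserve an $e^{-\eps p}$ fraction of a level set. The sampling argument of Croot and Sisask \cite{cs} finds such shifts with about $p$ times fewer samples than usual. They are too weak for Chang's lemma \cite{chang}, which we replace by a moment argument with Riesz products. Other refinements of Croot--Sisask sampling, aimed at the Bogolyubov--Ruzsa lemma, were found very recently by Fei \cite{fei} and by Hosseini, Kelley and Lovett \cite{hkl}. We do not use them, and the proof in Section 3 is self-contained. The correct power of $\log n$, now between $1/5$ and $1/2$, remains open.

Finally, let $q$ be a prime, $h(t)=1+t+\dots+t^{q-1}$, and $q^{1-c_q}=\inf_{0<t<1}t^{-(q-1)/3}h(t)$. It is shown in \cite{pz} that skew corner-free sets in $\F_q^n\times\F_q^n$ have size at most $3q^{(2-c_q)n}$. In Section 4 we refine that argument.

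\begin{theorem}\label{field}
The largest skew corner-free set $S\subset\F_q^n\times\F_q^n$ satisfies
$$
\frac{1}{9q^4n^2}\left(\frac{q(q+1)}{2}\right)^n\leq |S|\leq 2qn\,\gamma_q^{\,n},
\qquad\text{where }\ \gamma_q=\inf_{0<t<1}\frac{h(t)h(t^2)}{t^{q-1}}.
$$
Moreover, $\gamma_q\leq q^{2-3c_q/2}$.
\end{theorem}

For $q=2$, the base of the upper bound drops from $3.779\ldots$ to $3.610\ldots$, while the base of the lower bound is $3$.

\section{Proof of Theorem 1.1}

Let $b\geq2$ and $k\geq1$ be integers, let $D=\{0,\dots,b-1\}^k$ with coordinates indexed by $0,\dots,k-1$, and let $c=(2b,\dots,2b)$. Consider
$$W=\{(x,y)\in D\times D:\ x_i+y_i\geq b-1\text{ for all } i\},$$
which has $(b(b+1)/2)^k$ elements. On $W$, the integers $\|x-c\|^2$ and $\langle x-c,y-c\rangle$ both lie in $(kb^2,4kb^2]$. So for some $r$ and $t$, the set
$$S'=\{(x,y)\in W:\ \|x-c\|^2=r,\ \langle x-c,y-c\rangle=t\}$$
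satisfies
\begin{equation}\label{size}
|S'|\geq \frac{(b(b+1)/2)^k}{9k^2b^4}.
\end{equation}

Take $(x,y),(x,y')\in S'$ with $y\neq y'$, and put $w=x+y'-y$. Both $y_i$ and $y_i'$ lie in $[b-1-x_i,b-1]$, so $|y_i'-y_i|\leq x_i$. Also, $y'-y$ is orthogonal to $x-c$. Hence
\begin{equation}\label{outside}
w\in\{0,\dots,2b-2\}^k\qquad\text{and}\qquad \|w-c\|^2=r+\|y'-y\|^2>r.
\end{equation}

Let $\varphi(v)=1+\sum_i v_ib^i$, which maps $D$ bijectively onto $[b^k]$. We claim that if $x'\in D$ and $\varphi(x')=\varphi(w)$, then $\|x'-c\|\geq\|w-c\|$. Indeed, $x'$ is obtained from $w$ by carrying from the lowest digit upwards. Each carry replaces a digit $v\leq 2b-1$ by $v-b$, which raises the squared distance to $c$ by $b(5b-2v)\geq b^2+2b$. It also adds $1$ to the next digit, which lowers the squared distance by at most $4b-1$. Since $b^2+2b\geq4b-1$, the claim follows.

Now let $S=(\varphi\times\varphi)(S')$. A skew corner in $S$ gives $w$ as above and a point $(x',y'')\in S'$ with $\varphi(x')=\varphi(w)$. Then $r=\|x'-c\|^2\geq\|w-c\|^2>r$, which is absurd. So $S$ is skew corner-free.

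Choose $k=\lceil2\sqrt{\log_2n}\,\rceil$ and $b=\lfloor n^{1/k}\rfloor$. Then $S\subset[n]^2$, and $b^{2k}=(1-o(1))n^2$ because $k=o(b)$. Since $2^kb^4\leq 2\cdot2^{4\sqrt{\log_2n}}$, the first statement follows from \eqref{size}.

For the second statement, fix the value of $\|y-c\|^2$ as well, at the cost of another factor $3kb^2$. The conditions defining the set now have the same form in $x$ and $y$, so the argument also applies to its transpose. The size is at least $b^{2k}/(27k^32^kb^6)$, and we take $k=\lceil\sqrt{6\log_2n}\,\rceil$ and $b=\lfloor n^{1/k}\rfloor$. \qed

\section{Proof of Theorem 1.2}

Let $n$ be large, and put
$$N=2n,\quad G=\Z/N\Z,\quad L=\frac{3(\log n)^{1/5}}{(\log\log n)^4},\quad \ell=\log L,\quad \eps=\ell^{-2}.$$
Suppose that $S\subset[n]^2$ is skew corner-free and $|S|>e^{-L/3}n^2$. Then $S$ is also skew corner-free in $G\times G$. All implied constants below are absolute.

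Write $e_N(t)=\exp(2\pi\mathrm{i}t/N)$. We expand functions on $G$ as $f(t)=\sum_\xi\widehat f(\xi)e_N(\xi t)$, and for a measure $\nu$ we put $\widehat\nu(\xi)=\int e_N(\xi t)\,d\nu(t)$. Thus
\begin{equation}\label{fourier}
\int f_1\cdots f_a\,d\nu=\sum_{\xi_1,\dots,\xi_a}\widehat{f_1}(\xi_1)\cdots\widehat{f_a}(\xi_a)\,\widehat\nu(\xi_1+\dots+\xi_a).
\end{equation}
A real function $f$ is \emph{positive definite} if $\widehat f\geq0$. Such functions are maximal at $0$, and their products are positive definite. We call $F$ a \emph{correlation function} if there is a random set $\mathbf A\subset G$ with
$$F(y-y')=\mathbb P(y,y'\in\mathbf A)\qquad\text{for all } y,y'\in G.$$
In that case $F$ is even, takes values in $[0,1]$, and is positive definite, since $\widehat F=\E|\widehat{1_{\mathbf A}}|^2$.

As is often convenient, we use smooth weights in place of Bohr sets. For a nonempty $\Gamma\subset G$ and an integer $K\geq1$, let
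$$|t|_{\Gamma,K}=K\max_{\xi\in\Gamma}\|\xi t/N\|_{\mathbb R/\Z}.$$
Let $\mu_{\Gamma,K}$ be the probability measure proportional to $e^{-|t|_{\Gamma,K}}$, and let $\beta_{\Gamma,K}=\mu_{\Gamma,K}*\mu_{\Gamma,K}$. Both are symmetric, and $0\leq\widehat{\beta_{\Gamma,K}}\leq1$. A measure $\omega$ is \emph{$(\Gamma,K)$-smooth} if $\omega(y+t)\geq e^{-|t|_{\Gamma,K}}\omega(y)$ for all $y,t$. By the triangle inequality, $\mu_{\Gamma,K}$ and $\beta_{\Gamma,K}$ are $(\Gamma,K)$-smooth.

\begin{lemma}\label{weights}
Let $r=|\Gamma|$, and drop the subscripts $\Gamma,K$.
\begin{enumerate}
\item[(a)] We have $\int e^{|t|/2}d\beta\leq16^r$, $\int|t|\,d\mu\leq3r$ and $\int|t|\,d\beta\leq6r$.
\item[(b)] We have $\beta(t)\leq eK^r/N$ for all $t$.
\item[(c)] If $\omega$ is $(\Gamma,K)$-smooth, then $\omega\leq e^{6rK/K'}\,\omega*\beta_{\Gamma,K'}$ for every $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
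Let $V(v)$ be the number of $t$ with $|t|\leq v$. Sorting the points $(\xi t/N)_{\xi\in\Gamma}$ into cubes of side $v/K$ shows that $V(2v)\leq4^rV(v)$ and $V(1)\geq N/K^r$. The second bound gives $\mu\leq eK^r/N$, and hence (b). The first gives
$$\sum_te^{-|t|/2}=\int_0^\infty e^{-v}V(2v)\,dv\leq4^r\sum_te^{-|t|},$$
that is, $\int e^{|t|/2}d\mu\leq4^r$. Now (a) follows from the triangle and Jensen inequalities. For (c), Jensen's inequality and (a) give
\[\omega*\beta_{\Gamma,K'}(y)\geq\omega(y)\int e^{-|t|}d\beta_{\Gamma,K'}\geq e^{-6rK/K'}\omega(y).\qedhere\]
\end{proof}

Let $C_x=\{y:(x,y)\in S\}$ and $X=\{x:C_x\neq\emptyset\}$. The function $f_x(d)=|C_x\cap(C_x-d)|/N$ is the correlation function of a random translate of $C_x$. Since $S$ is skew corner-free,
\begin{equation}\label{vanish}
f_x(x'-x)=0\qquad\text{whenever } x'\in X\text{ and } x\neq x'.
\end{equation}
Put $Q=\lceil L^6\rceil$. To a triple $(\Gamma,K,z)$ with $z\in G$ we attach
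$$\rho=\beta_{\Gamma,QK},\qquad F=\int f_{z+x}\,d\rho(x),\qquad m(\Gamma,K,z)=\int F\,d\beta_{\Gamma,K}.$$
This $F$ is a correlation function, being a mixture of such functions. The quantity $m\leq1$ is the density we shall increase. The next lemma is the H\"older and positivity step of \cite{km}, averaged over columns as in \cite{jlo}.

\begin{lemma}\label{deviation}
Suppose that $m=m(\Gamma,K,z)\geq e^{-L}$, $|\Gamma|\leq L^5$ and $(QK)^{|\Gamma|}\leq e^{-2L}N$. Then $\|F\|_{L^p(\rho)}\geq1.1m$ for $p=12\lceil L\rceil$.
\end{lemma}

\begin{proof}
After translating $S$, we may assume $z=0$. Write $\beta=\beta_{\Gamma,K}$ and $B=\{x:|x|_{\Gamma,K}\leq0.01\}$. By Lemma \ref{weights}(a),
$$\rho(G\setminus B)\leq16^{|\Gamma|}e^{-Q/200}\leq e^{-L^2}.$$
The numbers $m_x=\int f_x\,d\beta$ lie in $[0,1]$, vanish off $X$, and have $\rho$-average $m$. Therefore $\rho(X\cap B)\geq\int_Bm_x\,d\rho\geq0.99m$.

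Let $x'\in X\cap B$. By \eqref{vanish} and Lemma \ref{weights}(b),
$$\int f_x(x'-x)\,d\rho(x)\leq\rho(x')\leq0.01m.$$
On the other hand, the smoothness of $\beta$ gives
$$\int(f_x*\beta)(x'-x)\,d\rho(x)\geq e^{-0.02}\int_Bm_x\,d\rho\geq0.97m.$$
So if $g_x=f_x-f_x*\beta$ and $H(x')=\int g_x(x'-x)\,d\rho(x)$, then $H\leq-0.96m$ on $X\cap B$. With $p_0=2\lceil L\rceil$ we obtain
$$\|H\|_{L^{p_0}(\rho)}\geq0.96m\,(0.99e^{-L})^{1/p_0}\geq m/2.$$

Each $g_x$ is positive definite, so $g=\int g_x\,d\rho(x)=F-F*\beta$ satisfies $\widehat g\geq|\widehat H|$. As $\widehat\rho\geq0$, formula \eqref{fourier} shows that all moments $\int g^i\,d\rho$ are nonnegative and that $\int g^{p_0}d\rho\geq(m/2)^{p_0}$. Since $p=6p_0$, the binomial theorem gives
$$\int(g+m)^p\,d\rho\geq\binom{p}{p_0}2^{-p_0}m^p\geq3^{p_0}m^p\geq(1.2m)^p.$$
Finally, $0\leq F*\beta\leq(F*\beta)(0)=m$ everywhere, and $F*\beta\geq e^{-0.01}m$ on $B$. Hence $g+m-F=m-F*\beta$ has norm at most $(0.01+e^{-L^2/p})m\leq0.02m$ in $L^p(\rho)$, and the lemma follows.
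\end{proof}

We now come to the halving of the exponent.

\begin{lemma}\label{halving}
Let $F$ be any correlation function, let $|\Gamma|\leq L^5$, and let $2\leq p\leq13L$ be an integer. Suppose that $\lambda=\|F\|_{L^p(\beta_{\Gamma,K})}\geq e^{-L}$. Then there are integers $j\geq0$, $1\leq a\leq\lceil p/2\rceil$ and $K\leq K'\leq L^{O(1)}K$, and a set $\Gamma'\supset\Gamma$, such that
$$|\Gamma'|\leq|\Gamma|+O\bigl((j+1)L^3\ell^{14}\bigr)\qquad\text{and}\qquad\|F\|_{L^a(\beta_{\Gamma',K'})}\geq e^{(j-60)\eps}\lambda.$$
\end{lemma}

\begin{proof}
Write $r=|\Gamma|$, and let $\mu$, $\beta$ and $|\cdot|$ refer to $(\Gamma,K)$.

\smallskip
\emph{Step 1: choosing a level.} The function $\phi(v)=\log\int F^v\,d\beta$ is smooth, convex and nonincreasing for $v>0$, with $\phi(0+)\leq0$. Hence $\log\lambda=\phi(p)/p\leq\phi'(v)\leq0$ for all $v\geq p$. Define
$$a_i=\left\lceil\frac{p}{2i+2}\right\rceil,\qquad h_i=a_i+\lceil\ell^4\rceil,\qquad p_0=p,\qquad p_{i+1}=p_i+2h_i.$$
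Let $j\geq0$ be least with $\phi'(p_{j+1})\leq\phi'(p_j)+\eps$, and set
$$\theta=e^{\phi'(p_j)},\qquad a=a_j,\qquad h=h_j,\qquad u=p_j+h,\qquad\sigma=\eps a.$$
Then $e^{j\eps}\lambda\leq\theta\leq1$, so $j\leq L\ell^2$. It follows that $u=O(p\ell+(j+1)\ell^4)$, and
\begin{equation}\label{cost}
u^2/a=O\bigl((j+1)p\ell^2+(j+1)^2\ell^8\bigr)=O\bigl((j+1)L\ell^{10}\bigr).
\end{equation}
Let $\nu_0$ be the probability measure $e^{-\phi(u)}F^u\beta$, and let $E=\{d:F(d)\geq e^{-\eps}\theta\}$. Since $u-h=p_j$ and $u+h=p_{j+1}$, convexity gives
\begin{align*}
\nu_0(G\setminus E)&\leq(e^{-\eps}\theta)^he^{\phi(u-h)-\phi(u)}\leq e^{-\eps h},\\
\int F^h\,d\nu_0&=e^{\phi(u+h)-\phi(u)}\leq(e^\eps\theta)^h.
\end{align*}
Note also that $e^{\phi(u)}\geq\lambda^u\geq e^{-uL}$.

\smallskip
\emph{Step 2: sifting.} This is the dependent random choice of \cite{km}. As in \cite{bs,rag}, it helps to control $F$ from above on the sifted set too.

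For nonempty $A\subset G$, let $\mu_A$ be $\mu$ conditioned on $A$, and let $\nu_A$ be the law of $y-y'$ for independent $y,y'\sim\mu_A$. If $A$ is the intersection of $u$ independent copies of the random set defining $F$, then $F^u\beta=\E[\mu(A)^2\nu_A]$. Thus $\nu_0$ is the average of $\nu_A$ when the law of $A$ is reweighted by $e^{-\phi(u)}\mu(A)^2$. Under the reweighted law, each of the inequalities
$$\mu(A)\geq\tfrac12e^{-uL/2},\qquad\nu_A(G\setminus E)\leq4e^{-\eps h},\qquad\int F^h\,d\nu_A\leq4(e^\eps\theta)^h$$
fails with probability at most $1/4$. Fix an $A$ satisfying all three, and put $\nu=\nu_A$ and $\delta=4e^{-\ell^2}$. Since $\eps h\geq\sigma+\ell^2$ and $a\leq h$, we have
\begin{equation}\label{level}
\nu(G\setminus E)\leq\delta e^{-\sigma}\qquad\text{and}\qquad e^{-2\eps}\theta\leq\|F\|_{L^a(\nu)}\leq e^{2\eps}\theta.
\end{equation}

\smallskip
\emph{Step 3: weak almost-periods.} Let $k=\lceil uL/\sigma\rceil$, so that $k\leq2uL/\sigma\leq L^{O(1)}$. Let $Y$ be the set of $y$ with $\mu_A\{b:y-b\in E\}<e^{-\sigma}$. For $\mathbf b\in G^k$ put
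$$U(\mathbf b)=\{y:\ y-b_i\in E\text{ for all } i\}.$$
Call $\mathbf b$ \emph{good} if
$$\mu_A(G\setminus U(\mathbf b))\leq4k\delta\qquad\text{and}\qquad\mu(U(\mathbf b)\cap Y)\leq4e^{-uL}.$$
For $\mathbf b\sim\mu_A^k$, the two left-hand sides have expectation at most $k\delta$ and $e^{-\sigma k}\leq e^{-uL}$ respectively. So the good tuples have $\mu_A^k$-measure at least $1/2$, and $\mu^k$-measure at least $\mu(A)^k/2$.

Write $\mathbf b+t=(b_1+t,\dots,b_k+t)$. If $|t|\leq1$, then by smoothness $\mathbf b+t$ is good with probability at least $(\mu(A)/e)^k/2$ when $\mathbf b\sim\mu^k$. By Lemma \ref{weights}(a), the measure $\mu_1=\mu_{\Gamma,6rK}$ gives mass at least $1/2$ to $\{|t|\leq1\}$. Averaging, we find $\mathbf b_0$ such that $T_0=\{t:|t|\leq1,\ \mathbf b_0+t\text{ is good}\}$ satisfies
$$\mu_1(T_0)\geq\tfrac14(\mu(A)/e)^k\geq e^{-kuL}.$$
Fix $t_0\in T_0$, and let $\mathbf b=\mathbf b_0+t_0$, $T=T_0-t_0$ and $\mu_2(t)=\mu_1(t+t_0)$. Then $\mu_2$ is $(\Gamma,6rK)$-smooth and $\mu_2(T)\geq e^{-kuL}$.

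Let $t\in T$. Then $|t|\leq2$, and both $\mathbf b$ and $\mathbf b+t$ are good. As $U(\mathbf b+t)=U(\mathbf b)+t$, if $y+t\in Y$ then either $y\notin U(\mathbf b)$ or $y+t\in U(\mathbf b+t)\cap Y$. Therefore
$$\mu_A\{y:y+t\in Y\}\leq4k\delta+\frac{4e^2e^{-uL}}{\mu(A)}\leq\eps.$$
By the definition of $Y$, this gives $\nu\{d:d+t\in E\}\geq(1-\eps)e^{-\sigma}$. Together with \eqref{level} and $\sigma\geq\eps$, we get
\begin{equation}\label{weak}
\nu\{d:\ d\in E,\ d+t\in E\}\geq(1-\eps-\delta)e^{-\sigma}\geq e^{-3\sigma}\qquad\text{for all } t\in T.
\end{equation}

\smallskip
\emph{Step 4: Riesz products.} Let $I=\int F^a\,d\nu$. We have $\widehat F\geq0$ and $\widehat\nu=|\widehat{\mu_A}|^2\geq0$. So by \eqref{fourier} we may choose a random tuple $(\xi_1,\dots,\xi_a)$ with probability $I^{-1}\widehat F(\xi_1)\cdots\widehat F(\xi_a)\,\widehat\nu(\xi_1+\dots+\xi_a)$. For $t\in T$, \eqref{level} and \eqref{weak} give
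$$\E\prod_{i=1}^a\frac{1+e_N(\xi_it)}2=\frac1I\int\left(\frac{F(d)+F(d+t)}2\right)^ad\nu(d)\geq e^{-3\sigma}\frac{(e^{-\eps}\theta)^a}{(e^{2\eps}\theta)^a}=e^{-6\sigma}.$$
Let $\psi(t)=(3+\cos(2\pi t/N))/4$, and note that $\psi(t)\geq|1+e_N(t)|^2/4$. By Cauchy--Schwarz, the function
\begin{equation}\label{Psi}
\Psi(t)=\E\prod_{i=1}^a\psi(\xi_it)=\frac1I\int\Bigl(\tfrac34F(d)+\tfrac18F(d+t)+\tfrac18F(d-t)\Bigr)^ad\nu(d)
\end{equation}
is at least $e^{-12\sigma}$ on $T$.

With $J=\lceil kuL/\sigma\rceil$ we thus have $\int\Psi^J\,d\mu_2\geq e^{-kuL-12\sigma J}\geq e^{-13\sigma J}$. Hence some $0\leq i<J$ satisfies
$$\int\Psi^{i+1}\,d\mu_2\geq e^{-13\sigma}\int\Psi^i\,d\mu_2.$$
Now $\Psi^i$ is an average of products $w(t)=\psi(\zeta_1t)\cdots\psi(\zeta_Rt)$ with $R=ai$ factors. One of these products therefore satisfies $\int\Psi w\,d\mu_2\geq e^{-13\sigma}\int w\,d\mu_2$. By \eqref{cost},
$$R\leq\frac{kuL}{\eps}\leq\frac{2u^2L^2}{\eps^2a}=O\bigl((j+1)L^3\ell^{14}\bigr).$$

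Let $\omega$ be the probability measure proportional to $w\mu_2$, so that $\int\Psi\,d\omega\geq e^{-13\eps a}$. Apply Minkowski's inequality in $L^a(\nu\times\omega)$ to the right-hand side of \eqref{Psi}. Since $F$ and $\nu$ are symmetric, we obtain
$$e^{-13\eps}\|F\|_{L^a(\nu)}\leq\tfrac34\|F\|_{L^a(\nu)}+\tfrac14\|F\|_{L^a(\nu*\omega)}.$$
By \eqref{level}, this gives
\begin{equation}\label{shifted}
\|F\|_{L^a(\nu*\omega)}\geq(1-52\eps)e^{-2\eps}\theta.
\end{equation}

\smallskip
\emph{Step 5: the new weight.} Let $\Gamma'=\Gamma\cup\{\zeta_1,\dots,\zeta_R\}$. The function $\log(3+\cos2\pi v)$ is $\pi$-Lipschitz, so $\omega$ is $(\Gamma',K_1)$-smooth with $K_1=6rK+4R$. Put $K'=\lceil6|\Gamma'|K_1/\eps\rceil\leq L^{O(1)}K$ and $\beta'=\beta_{\Gamma',K'}$. Lemma \ref{weights}(c) gives $\omega\leq e^\eps\,\omega*\beta'$. Since $F^a*\beta'$ is positive definite, and so maximal at $0$,
$$\int F^a\,d(\nu*\omega)\leq e^\eps\int(F^a*\beta')\,d(\nu*\omega)\leq e^\eps\int F^a\,d\beta'.$$
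With \eqref{shifted}, this yields $\|F\|_{L^a(\beta')}\geq e^{-60\eps}\theta\geq e^{(j-60)\eps}\lambda$.
\end{proof}

It remains to iterate. We start from $(\Gamma,K,z)=(\{0\},1,0)$. Here all the weights are uniform, so
$$m=\frac1N\sum_x\left(\frac{|C_x|}N\right)^2\geq\left(\frac{|S|}{N^2}\right)^2\geq e^{-L}.$$

In one round, we apply Lemma \ref{deviation} to the current triple. We then apply Lemma \ref{halving} repeatedly to the same $F$, beginning with $(\Gamma,QK)$, until the exponent equals $1$. This takes $O(\ell)$ applications. If their values of $j$ add up to $j^*$, we arrive at $\Gamma'\supset\Gamma$ and $K'\geq QK$ with
$$\int F\,d\beta_{\Gamma',K'}\geq1.1\,e^{j^*\eps-O(1/\ell)}\,m(\Gamma,K,z).$$
The measure $\rho$ is $(\Gamma',K')$-smooth, so Lemma \ref{weights}(c) gives $\rho\leq e^{6|\Gamma'|/Q}\rho*\beta_{\Gamma',QK'}$. By the definition of $F$,
$$\int F\,d\beta_{\Gamma',K'}\leq e^{6|\Gamma'|/Q}\int m(\Gamma',K',z+x)\,d\rho(x).$$
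Provided $|\Gamma'|\leq L^5$, some $z'$ therefore satisfies
$$m(\Gamma',K',z')\geq1.05\,e^{j^*\eps}\,m(\Gamma,K,z),$$
and the next round starts from $(\Gamma',K',z')$.

We check the hypotheses of the lemmas along the way. At any moment, the current norm of $F$ lies between $e^{-L+\eps\sum j}$ and $1$, where the sum runs over all applications of Lemma \ref{halving} so far. So the norm is at least $e^{-L}$, and $\sum j\leq L\ell^2$. Since $m\leq1$, there have been $O(L)$ rounds, and thus $O(L\ell)$ applications. Consequently
$$|\Gamma|=O(L^4\ell^{16}),\qquad\log K=O(L\ell^2),\qquad(QK)^{|\Gamma|}=\exp\bigl(O(L^5\ell^{18})\bigr)=N^{o(1)},$$
the last equality by our choice of $L$. In particular $|\Gamma|\leq L^5$ and $(QK)^{|\Gamma|}\leq e^{-2L}N$ hold throughout, so another round is always possible. But each round multiplies $m$ by at least $1.05$, which contradicts $m\leq1$. \qed

\section{Proof of Theorem 1.3}

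For the lower bound, take the set $S'$ of Section 2 with $b=q$ and $k=n$, and reduce it modulo $q$. A skew corner would give $w$ as in \eqref{outside} and a point $(x',y'')\in S'$ with $x'\equiv w\pmod q$. Then each $x_i'$ equals $w_i$ or $w_i-q$, so $\|x'-c\|^2\geq\|w-c\|^2>r$, a contradiction. The size is given by \eqref{size}.

For the upper bound, define $X$ and $C_x$ as in Section 3, and let $M=(q-1)n$. Let $m_k$ count the monomials in $n$ variables of total degree at most $k$ and degree at most $q-1$ in each variable. We use the following fact, proved in \cite[Section 3]{pz} by the method of \cite{clp,eg}, and recall its proof.

\begin{lemma}\label{columns}
For every integer $0\leq k\leq M$, at most $m_{M-k-1}$ elements $x\in X$ have $|C_x|>2m_{k/2}$.
\end{lemma}

\begin{proof}
Among the linear combinations of the monomials counted by $m_k$, those vanishing off $X$ form a space of dimension at least $|X|-(q^n-m_k)=|X|-m_{M-k-1}$. So one of them, say $P$, is nonzero on at least that many points of $X$. If $P(x)\neq0$, then the matrix $(P(x+y-z))_{y,z\in C_x}$ is diagonal and invertible, because $S$ is skew corner-free. Every monomial of $P(x+y-z)$ has degree at most $k/2$ in $y$ or in $z$, so this matrix has rank at most $2m_{k/2}$.
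\end{proof}

In \cite{pz} this is applied for one value of $k$. We use all values together. Assign to each $x\in X$ the least integer $k\geq0$ with $|C_x|\leq2m_{k/2}$. Then $k\leq M$, since $2m_{M/2}\geq q^n$. A given $k$ is assigned to at most $m_{M-k}$ elements: this is trivial for $k=0$, and otherwise it is Lemma \ref{columns} for $k-1$. Hence
$$|S|\leq2\sum_{k=0}^Mm_{k/2}\,m_{M-k}.$$
For $0<t<1$ we have $m_{k/2}\leq t^{-k}h(t^2)^n$ and $m_{M-k}\leq t^{k-M}h(t)^n$. So every term of the sum is at most $\gamma_q^{\,n}$, and $|S|\leq2(M+1)\gamma_q^{\,n}\leq2qn\,\gamma_q^{\,n}$.

Finally, let $g(t)=t^{-(q-1)/3}h(t)$. Cauchy--Schwarz gives $g(t)^2\leq q\,g(t^2)$, and therefore
$$\gamma_q=\inf_{0<t<1}g(t)g(t^2)\leq q^{1/2}\inf_{0<t<1}g(t^2)^{3/2}=q^{2-3c_q/2}.$$
This completes the proof. \qed

\end{document}
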